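\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\delG}{\partial_{\mathrm G}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Optimal Coercivity for Potential Theory\\ on Gromov Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a Gromov hyperbolic metric measure space of bounded geometry, the Martin boundary of a coercive Schr\"odinger operator is the Gromov boundary. We replace coercivity by a Hardy inequality with a radially decreasing weight and characterize the weights for which this remains true. We also prove boundary Harnack inequalities whose constants are polynomial in the inverse spectral gap. On real hyperbolic space we find the critical decay of the weight, and the exact range of upper bounds on the potential for which the existence of a Green function alone suffices.
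\end{abstract}

\tableofcontents

\phantomsection\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}
In a Gromov hyperbolic space, a path that stays away from a geodesic is exponentially long. If an elliptic operator has a spectral gap, such detours contribute little to its Green function, and its positive solutions are governed by the geometry at infinity. Ancona \cite{Anc87,Anc90}, following Anderson and Schoen \cite{AS85}, made this precise on manifolds and graphs. Kemper and Lohkamp \cite{KL22} extended his theory to Schr\"odinger forms $\E=\E^0+V$ with bounded $V$ on metric measure spaces of bounded geometry. Assuming that $\E$ is \emph{coercive}, $\E(f,f)\ge\epsilon\int f^2\d\mu$, they prove a boundary Harnack inequality and identify the Martin boundary with the Gromov boundary.

We ask how much coercivity this identification needs. For a non-increasing weight $w:[0,\infty)\to(0,1]$ and a basepoint $o$, call $\E$ \emph{$w$-coercive} if
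\[
\E(f,f)\ge c\int_X w(d(o,x))\,f(x)^2\d\mu(x)\quad\text{for some $c>0$ and all $f$.}
\]
Our main result, Theorem~\ref{thm:main}, says that the identification holds for all $w$-coercive Schr\"odinger forms on all Gromov hyperbolic spaces of bounded geometry \emph{if and only if}
\begin{equation}\label{eq:main}
\lim_{r\to\infty}\frac{\log w(r)}{r}=0\qquad\text{and}\qquad\int_0^\infty w(r)^p\d r=\infty\quad\text{for every }p>0.
\end{equation}
For example, $w(r)=\exp(-\sqrt{\log(1+r)})$ is allowed, while $w(r)=(1+r)^{-\alpha}$ fails for every $\alpha>0$. Sufficiency follows from a Wiener-type test at individual boundary points, which requires no radial weight.

\paragraph{Hyperbolic Space}
Once the space and an upper bound for $V$ are fixed, faster decay is allowed. Consider $-\Delta+V$ on $\Y^n$ with bounded $V\le s(s-n+1)$, where $s>\frac{n-1}2$. Theorem~\ref{thm:hn} shows that the existence of a Green function suffices for the identification exactly when $s<\frac32$. On $\Y^2$, this is the range $\sup V<\frac34$. For weights $w(r)\ge ce^{-\beta r}$ with $\beta<2$, the exact condition is $\int_0^\infty w^{s-3/2}\d r=\infty$. For $s>\frac32$ and spectral gap $\epsilon$, the constant in Ancona's 3G-inequality is at most $C\epsilon^{-(s-3/2)}$, and this exponent is optimal.

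\paragraph{Earlier Work}
The results without spectral gap that we know of rely on additional structure. Gou\"ezel and Lalley \cite{GL13}, Gou\"ezel \cite{Gou14}, Ledrappier and Lim \cite{LL21}, and Hong and Lim \cite{HL19} reach the bottom of the spectrum using a cocompact group action. The boundary Harnack inequalities of Aikawa \cite{Aik01} and of Barlow and Murugan \cite{BM19} on uniform domains concern forms without potential, and \cite{BGT22} treats specific critical Hardy potentials. For general inverse-square potentials on Lipschitz domains, the estimates of \cite{Mar19} rest on Ancona's coercivity assumption. Several minimal Martin points over one boundary point have been found in other settings, for instance at an isolated singularity of the potential \cite{NT85} and in non-uniform cones \cite{Anc12}. Our counterexamples are smooth bounded potentials on hyperbolic space.

\paragraph{Method}
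We replace Ancona's induction along $\varPhi$-chains by a single energy estimate in the spirit of Agmon \cite{Agm82}. It uses a high power of a cut-off function that is Lipschitz for the uniformized metric of Bonk, Heinonen and Koskela \cite{BHK01}. The Martin boundary is then identified by the classical reduction of oscillation, cf.~\cite{AS85}, with a rate that may vary from step to step. The symmetry of $\E$ is used throughout.

\paragraph{Organization of the Paper}
Section~\ref{sec:forms} collects the local theory. Section~\ref{sec:hyp} constructs the cut-off functions, first on general hyperbolic spaces and then with the best exponent on $\Y^n$. In Section~\ref{sec:ident} we prove the 3G-inequality, the boundary Harnack inequality and the identification of boundaries. Section~\ref{sec:sharp} states the two characterizations and completes their proofs with three counterexamples.

\section{Schr\"odinger Forms}\label{sec:forms}
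We work in the setting of \cite{KL22}. Thus $(X,d,\mu)$ is an unbounded, complete, locally compact, separable metric measure space. It carries a strongly local regular Dirichlet form $\E^0$ with domain $\F$ and energy measure $\varGamma$, whose intrinsic metric is $d$. Such a space is proper and geodesic. We write $\F_0(\varOmega)$ for the closure of the functions in $\F$ with compact support in $\varOmega$. \emph{Bounded geometry} means that there are $r_0,C_*>0$ such that for all balls of radius $r<r_0$,
\[
\mu(B_{2r})\le C_*\mu(B_r),\qquad \int_{B_r}|f-f_{B_r}|^2\d\mu\le C_*r^2\int_{B_{2r}}\!\d\varGamma(f,f),\qquad \int_{B_r}g^2\d\mu\le C_*r^2\E^0(g,g)
\]
for $f\in\F_{\mathrm{loc}}$ and $g\in\F_0(B_r)$.

Let $\E(f,g)=\E^0(f,g)+\int Vfg\d\mu$ with $|V|\le k$, and let $\L$ be the associated operator. Harmonic means $\L$-harmonic. We put $\E(f)=\E(f,f)$ and $\E_\lambda=\E+\lambda(\cdot,\cdot)$, and write $\E\ge W$ if $\E(f)\ge\int Wf^2\d\mu$ for all $f\in\F$. We always assume $\E\ge0$. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such factors.

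\subsection{Local Bounds}
We use the following known facts.

\paragraph{Volume} Put $m(a)=\mu(B_1(a))$. Local doubling on a geodesic space gives $\mu(B_R(a))\le e^{C(R+1)}m(a)$.

\paragraph{Lipschitz Functions} A bounded Lipschitz function $\chi$ lies in $\F_{\mathrm{loc}}$, and $\mathrm d\varGamma(\chi,\chi)$ has a density $|\nabla\chi|^2$ with respect to $\mu$. We have $|\nabla\chi|\le\varLambda$ a.e.\ on any open set where $\chi$ is $\varLambda$-Lipschitz \cite{Stu94,FLW14}. Multiplication by $\chi$ preserves $\F$ and $\F_0(\varOmega)$, and the Leibniz rule gives
\begin{equation}\label{eq:ims}
\E_\lambda(\chi f)=\E_\lambda(f,\chi^2f)+\int f^2|\nabla\chi|^2\d\mu\qquad(f\in\F).
\end{equation}

\paragraph{Harnack Inequality} There is $H=H(r_0,C_*,k)$ such that $\sup_{B_1(x)}u\le H\inf_{B_1(x)}u$ for every nonnegative solution $u$ on $B_2(x)$ of a Schr\"odinger equation with potential bounded by $k+2$. The same holds on smaller balls, and solutions satisfy uniform local H\"older estimates \cite[Theorem~2.2]{KL22}. In particular, locally bounded families of solutions are normal families.

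\subsection{Green Functions}
For $\lambda>0$, the resolvent $G_\lambda=(\L+\lambda)^{-1}$ has a positive symmetric kernel that is $(\L+\lambda)$-harmonic off the diagonal \cite[Theorem~2.5]{KL22}.

\begin{lemma}[Comparison]\label{lem:comp}
Let $\varOmega$ be open, $U\ge0$ bounded, $\lambda>0$ and $\varphi\in L^2$. Let $z\in\F_0(\varOmega)$ solve $(\L+U+\lambda)z=\varphi$ in $\varOmega$. If $F\in\F_{\mathrm{loc}}(\varOmega)$ satisfies $F\ge0$ and $(\L+U+\lambda)F\ge\varphi$ in $\varOmega$, then $F\ge z$.
\end{lemma}
\begin{proof}
Let $z_D\in\F_0(D)$ be the solution on $D\Subset\varOmega$. Then $g=(z_D-F)^+$ lies in $\F_0(D)$. Testing with $g$ gives $\E_\lambda(g)+\int Ug^2\d\mu\le0$, so $g=0$. As $D$ exhausts $\varOmega$, the orthogonal projections $z_D$ converge to $z$.
\end{proof}

In particular, for $\varphi\ge0$ we have $0\le z\le G_\lambda\varphi$, and $z$ increases as $\lambda\downarrow0$. We call $\L$ \emph{subcritical} if $\sup_\lambda(G_\lambda1_B,1_B)<\infty$ for every ball $B$. This holds if $\E\ge W$ with $W$ locally bounded away from zero, since then $(G_\lambda1_B,1_B)\le\int_BW^{-1}\d\mu$ by Cauchy--Schwarz.

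If $\L$ is subcritical, the Harnack inequality shows that the \emph{Green function} $G=\sup_\lambda G_\lambda$ is finite and harmonic off the diagonal. Let $\varphi\ge0$ be bounded with compact support. By the Harnack inequality and the local solution of the Dirichlet problem \cite[Section~2.1.1]{KL22}, the functions $G_\lambda\varphi$ are locally uniformly bounded. Hence $G\varphi\in\F_{\mathrm{loc}}$ and $\L G\varphi=\varphi$.

\begin{lemma}[Minorants of Potentials]\label{lem:pot}
If $\L v\le0$ and $v\le G\varphi$ on $X$, with $\varphi$ as above, then $v\le0$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:comp} gives $G\varphi-v\ge G_\lambda\varphi$ for every $\lambda>0$.
\end{proof}

The Martin compactification is defined by the limits of $K(\cdot,y)=G(\cdot,y)/G(o,y)$ as $y$ leaves every compact set. A positive harmonic function is \emph{minimal} if all its nonnegative harmonic minorants are multiples of it. For Gromov hyperbolic $X$, we say that $\L$ has the \emph{identification property} if the identity of $X$ extends to a homeomorphism between the Gromov and Martin compactifications and all Martin boundary points are minimal. In that case Martin's theorem represents each positive harmonic function as $\int K_\xi\d\nu(\xi)$ with a unique finite measure $\nu$ on the Gromov boundary $\delG X$.

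\section{Gromov Hyperbolic Spaces}\label{sec:hyp}
From now on $X$ is Gromov hyperbolic. So there is $\delta\ge1$ such that the Gromov product $(x|y)_a=\frac12(d(a,x)+d(a,y)-d(x,y))$ satisfies
\begin{equation}\label{eq:hyp}
(x|y)_a\ge\min\{(x|z)_a,(z|y)_a\}-\delta\qquad\text{for all }x,y,z,a\in X.
\end{equation}

\subsection{Slabs and Cut-Off Functions}
Given a geodesic $\gamma:[0,T]\to X$ from $e_0$ to $e_1$ and $t\in[0,T]$, we use the notation
\[
a=\gamma(t),\qquad\rho=d(a,\cdot),\qquad b=(\cdot\,|e_1)_{e_0}.
\]
The function $b$ is $1$-Lipschitz, $b(\gamma(\tau))=\tau$, and $b(z)-t=(z|e_1)_a-(z|e_0)_a$. The sets $\{|b-t|<L\}$ are slabs transversal to $\gamma$. Hyperbolicity will enter the analysis through the following property.

\begin{definition}[Admissible Exponents]\label{def:adm}
A pair $(\kappa,p)\in(0,\infty)\times\R$ is \emph{admissible} for $\L$ if there are $L\ge2$ and $C_0$ such that the following holds. For every geodesic $\gamma:[0,T]\to X$, every $t\in[L,T-L]$ and every harmonic function $u\ge0$ on $\{|b-t|<L\}$, there is a Lipschitz function $\theta:X\to[0,1]$ with $\theta=0$ on $\{b\le t-L+1\}$, $\theta=1$ on $\{b\ge t+L-1\}$, and
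\begin{equation}\label{eq:adm}
|\nabla\theta|\le C_0e^{-\kappa\rho},\qquad\int_{\{j\le\rho<j+1\}}u^2|\nabla\theta|^2\d\mu\le C_0\,e^{2\kappa pj}\,m(a)\,u(a)^2\quad(j=0,1,\dots).
\end{equation}
\end{definition}

\begin{proposition}[Existence of Admissible Exponents]\label{prop:adm}
There is an admissible pair $(\kappa,p)$ with $p>0$. The pair and the constants $L,C_0$ depend only on $\delta,r_0,C_*,k$.
\end{proposition}
\begin{proof}
Let $\kappa=\log2/(2\delta)$, $L=4\delta+3$ and $q(x,y)=e^{-\kappa(x|y)_a}$. By \eqref{eq:hyp}, $q(x,y)\le\sqrt2\max\{q(x,z),q(z,y)\}$. We recall the usual chain argument \cite[Chapitre~7]{Gd90}: if $S=\sum_{i<l}q(z_i,z_{i+1})$, then $q(z_0,z_l)\le2S$. To see this, pick a link such that the sums before and after it are both at most $S/2$. By induction, $q$ is at most $S$ on the endpoints of each of the at most three pieces, and we apply the inequality for $q$ twice.

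Let $A_-=\{b\le t-3\delta\}$ and $A_+=\{b\ge t+3\delta\}$. For $x\in A_-$ and $y\in A_+$ we have $(x|e_0)_a\ge3\delta$ and $(y|e_1)_a\ge3\delta$. Since $(e_0|e_1)_a=0$, two applications of \eqref{eq:hyp} give $(x|y)_a\le2\delta$, that is, $q(x,y)\ge\frac12$. Cut a rectifiable curve from $x$ to $y$ into arcs of length between $1$ and $2$. On an arc with endpoints $z_i,z_{i+1}$ we have $(z_i|z_{i+1})_a\ge\rho-2$. Hence the integral of $e^{-\kappa\rho}$ along the curve is at least $c_1=e^{-2\kappa}/4$.

Let $\theta(z)$ be the distance from $z$ to $A_-$ for the length element $c_1^{-1}e^{-\kappa\rho}\d s$, truncated at $1$. Then $\theta=0$ on $A_-$, $\theta=1$ on $A_+$, and $|\nabla\theta|\le Ce^{-\kappa\rho}$.

Now suppose $|b(z)-t|\le3\delta$. One of $(z|e_0)_a$ and $(z|e_1)_a$ is at most $\delta$, so both are at most $4\delta$. Both products are non-decreasing along a geodesic from $a$ to $z$. This geodesic therefore stays in $\{|b-t|\le4\delta\}$, and the Harnack inequality along it gives $u(z)\le H^{\rho(z)+1}u(a)$. Together with the volume bound, this proves \eqref{eq:adm} for large $p$.
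\end{proof}

\subsection{Real Hyperbolic Space}
On $\Y^n$ we gain by letting $\theta$ be constant where $u$ is large. We use the upper half-space model, with points $z=(x,y)\in\R^{n-1}\times(0,\infty)$ and Euclidean norm $|z|$, in which
\begin{equation}\label{eq:dist}
2\cosh d(z,z')=\frac{|x-x'|^2+y^2+y'^2}{yy'}.
\end{equation}
For $s>\frac{n-1}2$, put $k_s=s(s-n+1)$ and $\L_s=-\Delta+k_s$. The spectrum of $\L_s$ begins at $\lambda_s=(s-\frac{n-1}2)^2>0$. Its Green function $g_s$ is a decreasing function of the distance, and $g_s\asymp e^{-sd}$ for $d\ge1$.

\begin{proposition}[Exponents on Hyperbolic Space]\label{prop:hn}
If $V$ is bounded and $V\le k_s$, then $(1,s-\frac32)$ is admissible for $-\Delta+V$ on $\Y^n$.
\end{proposition}
\begin{proof}
Normalize $\gamma(\tau)=(0,e^{\tau-t})$, and let $L\ge4$. By \eqref{eq:dist}, $e^{2(b-t)}$ agrees up to a factor $2$ with
\[
\frac{|z|^2+e^{-2t}}{1+|z|^2e^{-2(T-t)}},
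\]
which is increasing in $|z|$. Hence the slab contains $D=\{|\log|z||<L-1\}$. Moreover, $|z|<1$ on $\{b\le t-L+1\}$ and $|z|>2$ on $\{b\ge t+L-1\}$. On $Z=\{|\log|z||\le2\}$ we have $e^{-\rho}\asymp y$. The case $u(a)=0$ is trivial, so let $u(a)=1$.

\emph{A Poisson majorant.} Let $a^\pm=(0,e^{\pm2(L-1)})$ be the reflections of $a$ in the two walls of $D$, and let $g^D$ be the Green function of $\L_s$ on $D$. Outside $D$ we have $g_s(a,\cdot)\le g_s(a^+,\cdot)+g_s(a^-,\cdot)$. The maximum principle therefore gives, for $z\in Z$,
\[
g^D(a,z)\ge g_s(a,z)-g_s(a^+,z)-g_s(a^-,z)\ge(c-Ce^{-2sL})\,y^s.
\]
We fix $L$ so large that the bracket is positive.

Since $\L_su=(k_s-V)u\ge0$, the $\L_s$-balayage of $u$ in $D$ onto $Z_i=Z\cap\{y\ge1/i\}$ is a potential $g^D\nu_i\le u$. The measure $\nu_i$ lives on $Z_i$, and $g^D\nu_i=u$ in the interior of $Z_i$. Evaluation at $a$ gives $\int y'^s\d\nu_i(z')\le C$. For $1\le|z|\le2$ and large $i$, the Harnack inequality yields
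\[
u(z)\le C\int_{B_1(z)}u\d\mu\le C\int e^{-sd(z,z')}\d\nu_i(z')\le C\int\frac{y^s\,y'^s\d\nu_i(z')}{(|x-x'|^2+y^2)^s}.
\]
Project the measures $y'^s\nu_i$ to $\R^{n-1}$ and take a weak limit. We obtain a measure $\sigma$ of mass at most $C$ with
\begin{equation}\label{eq:poisson}
u(z)\le C\int\frac{y^s\d\sigma(x')}{(|x-x'|^2+y^2)^s}\qquad(1\le|z|\le2).
\end{equation}

\emph{The cut-off.} We argue as in Cartan's lemma. Call $z=(x,y)$ \emph{heavy} if some Euclidean ball $\mathbb B(x,r)$ with $r\ge y$ has $\sigma$-measure greater than $\varLambda r$. Vitali's covering lemma selects from these balls a disjoint family $\mathbb B(x_i,r_i)$ whose fivefold enlargements contain all the others. Then $\sum r_i\le C/\varLambda$, and for heavy $z$ the number $|z|$ lies in
\[
E=\bigcup_i\,(|x_i|-10r_i,\,|x_i|+10r_i).
\]
Fix $\varLambda$ so large that $|E|\le\frac12$. If $z$ is not heavy, a dyadic decomposition of \eqref{eq:poisson} gives
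\[
u(z)\le C\sum_{l\ge0}y^s(2^ly)^{-2s}\varLambda2^ly\le Cy^{1-s},
\]
because $2s>1$. Put $I=[1,2]\setminus E$ and $\theta(z)=|I\cap[0,|z|]|/|I|$. The hyperbolic gradient satisfies $|\nabla\theta|\le2y$ and vanishes a.e.\ where $|z|\notin I$. Hence $u^2|\nabla\theta|^2\le Cy^{3-s}u$. The integral over $x$ of the right side of \eqref{eq:poisson} is at most $Cy^{n-1-s}$, because $2s>n-1$. Therefore
\[
\int_{\{j\le\rho<j+1\}}u^2|\nabla\theta|^2\d\mu\le C\int_{y\asymp e^{-j}}y^{3-s}\,y^{n-1-s}\,\frac{\mathrm dy}{y^n}\le Ce^{(2s-3)j}.\qedhere
\]
\end{proof}

\section{Identification of Boundaries}\label{sec:ident}
In this section $\L$ is subcritical, $(\kappa,p)$ is admissible, and $\beta\in(0,2\kappa)$ is fixed. Constants in Sections~\ref{sec:energy} and~\ref{sec:bhi} depend only on $r_0,C_*,k,\kappa,p,L,C_0$ and $\beta$.

\subsection{The Local Gap and an Energy Estimate}\label{sec:energy}
\begin{definition}[Local Gap]
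For $a\in X$ and $0\le\epsilon\le1$, put
\[
\omega_{a,\epsilon}=\min\{\epsilon,\ \epsilon^{1-\beta/(2\kappa)}e^{-\beta d(a,\cdot)}\}.
\]
The \emph{local gap} $\epsilon(a)$ is the largest $\epsilon\in[0,1]$ with $\E\ge\omega_{a,\epsilon}$. We set
\[
\varPsi(a)=1+\int_{\epsilon(a)}^1\tau^{-p-1}\d\tau\in[1,\infty].
\]
\end{definition}

Thus $\varPsi\asymp\epsilon(\cdot)^{-p}$ for $p>0$, and $\varPsi=1+\log(1/\epsilon(\cdot))$ for $p=0$. For $p<0$, the function $\varPsi$ is bounded even if the local gap vanishes. For $0<c\le1$ we have
\begin{equation}\label{eq:scale}
\omega_{a,c\epsilon}\le c^{1-\beta/(2\kappa)}\omega_{a,\epsilon}\qquad\text{and}\qquad\omega_{a',\epsilon}\le e^{\beta d(a,a')}\omega_{a,\epsilon}.
\end{equation}
Hence $\epsilon(a')\ge e^{-Cd(a,a')}\epsilon(a)$ and $\varPsi(a')\le Ce^{Cd(a,a')}\varPsi(a)$.

Fix an integer $N\ge2$ with $(2\kappa-\beta)(N-1)\ge2\kappa p+1$. The following lemma is the only place where a Hardy inequality is used quantitatively.

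\begin{lemma}[Energy of a Truncation]\label{lem:energy}
Let $u$ and $\theta$ be as in Definition~\ref{def:adm}, and let $\chi$ be $\theta^N$ or $(1-\theta)^N$. Let $\lambda>0$, and suppose that $f\in\F$ satisfies $0\le f\le u$ on the slab and $\E_\lambda(f,\chi^2f)\le0$. Then
\[
\E_\lambda(\chi f)\le C\,\varPsi(a)\,m(a)\,u(a)^2.
\]
\end{lemma}
\begin{proof}
The two cases are identical, so let $\chi=\theta^N$. By \eqref{eq:ims},
\[
\E_\lambda(\chi f)\le I:=N^2\int f^2\theta^{2N-2}|\nabla\theta|^2\d\mu<\infty.
\]
If $p<0$, we sum \eqref{eq:adm} over $j$ and are done. Otherwise we may assume $\epsilon(a)=e^{-2\kappa R}>0$. Then $\omega:=\omega_{a,\epsilon(a)}=e^{-2\kappa R-\beta(\rho-R)^+}$.

The set where $2N^2|\nabla\theta|^2\le\omega\theta^2$ contributes at most $\frac12\int\omega\chi^2f^2\d\mu\le\frac12\E_\lambda(\chi f)\le\frac12I$ to $I$. On its complement,
\[
\theta^2\le\min\{1,\,2N^2|\nabla\theta|^2/\omega\}\le Ce^{-(2\kappa-\beta)(\rho-R)^+}.
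\]
Absorbing $\frac12I$ and using \eqref{eq:adm}, we get
\[
I\le C\,m(a)u(a)^2\sum_{j\ge0}e^{2\kappa pj-(2\kappa p+1)(j-R)^+}\le C\,m(a)u(a)^2\sum_{0\le j\le R}e^{2\kappa pj}.
\]
The last sum is at most $C\varPsi(a)$.
\end{proof}

\subsection{Boundary Harnack Inequality}\label{sec:bhi}
Put $\ell=2L+2$. In the next theorem, $P$ is a Green potential of a half-space. This localization is what allows us to iterate the estimate when $\varPsi$ is unbounded.

\begin{theorem}[Localized 3G-Inequality]\label{thm:loc}
Let $\gamma:[0,T]\to X$ be a geodesic, $t\in[\ell,T-\ell]$, and $a=\gamma(t)$ with $\varPsi(a)<\infty$. Put $B=B_1(a)$, $\varOmega=\{b<t+\ell\}$ and $\varOmega^-=\{b<t-\ell\}$. There is a function $P$ on $\varOmega^-$ with $0\le P\le G1_B$ such that:
\begin{enumerate}
\item $v\ge H^{-1}v(a)P$ on $\varOmega^-$ for every harmonic function $v\ge0$ on $\varOmega$.
\item $G(x,y)\le C\,\varPsi(a)\,P(x)\,G(a,y)$ whenever $x\in\varOmega^-$ and $b(y)>t+\ell$.
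\end{enumerate}
\end{theorem}
\begin{proof}
Let $G'_\lambda$ be the inverse of $\L+1_B+\lambda$ on $\F_0(\varOmega)$, and put $P=\lim_{\lambda\downarrow0}G'_\lambda1_B\le G1_B$. This function is harmonic, hence continuous, on $\varOmega^-$. For $v$ as in (i), we have $(\L+1_B+\lambda)v\ge1_Bv\ge H^{-1}v(a)1_B$. So (i) follows from Lemma~\ref{lem:comp}.

For (ii), let $\varphi,\psi\ge0$ be bounded, with compact supports in $\varOmega^-$ and $\{b>t+\ell\}$ respectively. As $\lambda\downarrow0$, the functions $u_\lambda=G'_\lambda\varphi$ and $v_\lambda=G_\lambda\psi$ increase to limits $u\le G\varphi$ and $v=G\psi$. On $\{|b-t|<\ell\}$ these satisfy $(\L+1_B)u=0$ and $\L v=0$.

Thus $u$ is harmonic on the slab $\{t-\ell<b<t-2\}$, and $v$ is harmonic on the slab $\{t+2<b<t+\ell\}$. These slabs are centered at $a_\pm=\gamma(t\pm(L+2))$. Let $\theta_-$ and $\theta_+$ be the cut-offs that Definition~\ref{def:adm} assigns to $u$ and $v$ there. Put $\chi_-=\theta_-^N$ and $\chi_+=(1-\theta_+)^N$. Then
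\begin{align*}
\chi_-&=0\text{ on }\{b\le t-\ell+1\},&\chi_-&=1\text{ on }\{b\ge t-3\},\\
\chi_+&=0\text{ on }\{b\ge t+\ell-1\},&\chi_+&=1\text{ on }\{b\le t+3\}.
\end{align*}
The equations for $u_\lambda$ and $v_\lambda$ give $\E_\lambda(u_\lambda,\chi_-^2u_\lambda)=-\int_Bu_\lambda^2\d\mu\le0$ and $\E_\lambda(v_\lambda,\chi_+^2v_\lambda)=0$. We apply Lemma~\ref{lem:energy} at $a_\pm$ and move back to $a$ with the Harnack inequality along $\gamma$:
\begin{equation}\label{eq:two}
\E_\lambda(\chi_-u_\lambda)\le C\varPsi(a)m(a)u(a)^2,\qquad\E_\lambda(\chi_+v_\lambda)\le C\varPsi(a)m(a)v(a)^2.
\end{equation}

Since $\chi_+v_\lambda\in\F_0(\varOmega)$, it is a test function for $u_\lambda$, and
\[
(\varphi,v_\lambda)=(\varphi,\chi_+v_\lambda)=\E_\lambda(u_\lambda,\chi_+v_\lambda)+\int_Bu_\lambda v_\lambda\d\mu.
\]
Near the support of $1-\chi_-$ we have $\chi_+=1$. By locality,
\[
\E_\lambda((1-\chi_-)u_\lambda,\chi_+v_\lambda)=\E_\lambda((1-\chi_-)u_\lambda,v_\lambda)=((1-\chi_-)u_\lambda,\psi)=0.
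\]
So $\E_\lambda(u_\lambda,\chi_+v_\lambda)=\E_\lambda(\chi_-u_\lambda,\chi_+v_\lambda)$. We estimate this term by Cauchy--Schwarz and \eqref{eq:two}, and the integral over $B$ by the Harnack inequality. Letting $\lambda\downarrow0$ gives
\[
(\varphi,G\psi)\le C\varPsi(a)\,m(a)\,u(a)\,G\psi(a).
\]
Finally, $m(a)u(a)\le H\int_Bu\d\mu=H(\varphi,P)$ by the symmetry of $G'_\lambda$. Now let $\varphi$ and $\psi$ concentrate at $x$ and $y$.
\end{proof}

\begin{corollary}[Green Function Along Geodesics]\label{cor:3g}
If $a$ lies on a geodesic from $x$ to $y$, at distance greater than $\ell$ from both, then
\[
G(x,y)\le C\,\varPsi(a)\,m(a)\,G(x,a)\,G(a,y).
\]
In particular, if $p>0$ and $\E\ge\epsilon$ for a constant $\epsilon\in(0,1]$, this holds with $\epsilon^{-p}$ in place of $\varPsi(a)$.
\end{corollary}
\begin{proof}
Here $b(x)=0$ and $b(y)=T$, and $P(x)\le G1_B(x)\le Hm(a)G(x,a)$.
\end{proof}

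\begin{corollary}[Boundary Harnack Inequality]\label{cor:bhi}
In the situation of Theorem~\ref{thm:loc}, let $u,v>0$ be harmonic functions on $\varOmega$ that are pointwise limits of Green potentials of measures on $\{b>t+\ell\}$. Then
\[
\frac{u(x)}{u(y)}\le C\,\varPsi(a)^2\,\frac{v(x)}{v(y)}\qquad\text{for all }x,y\in\varOmega^-.
\]
\end{corollary}
\begin{proof}
Both $u/u(a)$ and $v/v(a)$ lie between $H^{-1}P$ and $C\varPsi(a)P$ on $\varOmega^-$.
\end{proof}

The $\L$-vanishing functions on a neighborhood of $\{b\le t+\ell\}$ considered in \cite[Theorem~5.9]{KL22} are of this form, since their reduits are potentials.

\subsection{The Martin Boundary}
\begin{theorem}[Wiener-Type Test]\label{thm:wiener}
Let $\gamma$ be a geodesic ray from $o$ to $\xi\in\delG X$ such that
\begin{equation}\label{eq:wiener}
\int_0^\infty\frac{\mathrm dt}{\varPsi(\gamma(t))}=\infty.
\end{equation}
Then $K(\cdot,y)$ converges to a minimal harmonic function $K_\xi$ as $y\to\xi$. If every $\xi\in\delG X$ has such a ray, then $\L$ has the identification property.
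\end{theorem}
\begin{proof}
Put $t_j=2j\ell$ and $a_j=\gamma(t_j)$. By the consequences of \eqref{eq:scale}, $\varPsi$ is finite everywhere and $\sum_j1/\varPsi(a_j)=\infty$. Let $v_1,v_2$ be limits of $K(\cdot,y)$ along two sequences tending to $\xi$, and put $v=v_1+v_2$. We show that $v$ is minimal. Let $u$ be harmonic with $0\le u\le v$.

Fix $J$ and restrict $\gamma$ to $[0,T]$, where $T=t_J+\ell+2\delta$. By \eqref{eq:hyp}, $b(y)\ge T-\delta$ for $y$ close to $\xi$. Apply Theorem~\ref{thm:loc} at $a_j$ for $j\le J$, and denote the resulting objects by $\varOmega_j$ and $P_j$. Note that $\varOmega_j^-=\varOmega_{j-1}$. Part (ii) gives
\begin{equation}\label{eq:vP}
v\le C\varPsi(a_j)\,v(a_j)\,P_j\quad\text{on }\varOmega_{j-1}.
\end{equation}
Combining this with part (i), every harmonic $f\ge0$ on $\varOmega_j$ satisfies
\[
\frac fv\ge\tau_j\frac{f(a_j)}{v(a_j)}\quad\text{on }\varOmega_{j-1},\qquad\text{where }\tau_j=\frac1{CH\varPsi(a_j)}.
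\]
Let $M_j$ and $m_j$ be the supremum and infimum of $u/v$ on $\varOmega_j$. Apply the last inequality to $u-m_jv$ and to $M_jv-u$, and add the results:
\[
M_{j-1}-m_{j-1}\le(1-\tau_j)(M_j-m_j).
\]
We have $M_J-m_J\le1$ and $B_{t_i}(o)\subset\varOmega_i$. So the oscillation of $u/v$ on $B_{t_i}(o)$ is at most $\prod_{i<j\le J}(1-\tau_j)$, which tends to $0$ as $J\to\infty$. Hence $u/v$ is constant and $v$ is minimal. Since $v_1(o)=v_2(o)=1$, it follows that $v_1=v_2$. This proves the first assertion.

If this applies to all $\xi$, the identity extends to a continuous map from the Gromov to the Martin compactification. The map is onto by compactness, and it remains to show that it is injective. Let $\gamma,\gamma'$ be rays to $\xi\ne\xi'$, so that $M=\sup_T(\gamma(T)|\gamma'(T))_o<\infty$. Take $t=M+\ell+2\delta$ and $T=t+\ell+2\delta$. By \eqref{eq:hyp}, the associated functions satisfy $\min\{b,b'\}\le M+\delta<t-\ell$. Hence the two sets $\varOmega^-$ cover $X$. If $K_\xi=K_{\xi'}$, then Theorem~\ref{thm:loc}(ii) bounds this function on all of $X$ by a multiple of $G(1_{B_1(\gamma(t))}+1_{B_1(\gamma'(t))})$. This contradicts Lemma~\ref{lem:pot}.
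\end{proof}

\begin{corollary}[Radial Weights]\label{cor:rad}
The identification property holds in each of the following cases:
\begin{enumerate}
\item $p<0$.
\item $p\ge0$ and $\E$ is $w$-coercive, where $\int_0^\infty w^p\d r=\infty$ and $w(r)\ge ce^{-\beta'r}$ for some $\beta'\in(0,2\kappa)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $\varPsi$ is bounded. In case (ii), choose $\beta\in(\beta',2\kappa)$ and put $A=\beta/(\beta-\beta')$. Let $d(o,a)=t$ and $d(o,z)=r$. If $r>At$, then $r\le r/A+d(a,z)$, so $\beta'r\le\beta d(a,z)$. For every $z$ we therefore have
\[
w(r)\ge\min\{w(At),\,ce^{-\beta d(a,z)}\}\ge c'\,\omega_{a,w(At)}(z).
\]
By \eqref{eq:scale}, $\epsilon(a)\ge c''w(At)$. For $p>0$, this gives \eqref{eq:wiener} directly. For $p=0$ it gives $\varPsi(a)\le C(1+t)$, and \eqref{eq:wiener} follows again.
\end{proof}

\section{Sharpness}\label{sec:sharp}
We can now state the two main results. As before, weights are non-increasing functions $w:[0,\infty)\to(0,1]$.

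\begin{theorem}[Optimal Coercivity]\label{thm:main}
For a weight $w$, the following are equivalent:
\begin{enumerate}
\item $w$ satisfies \eqref{eq:main}.
\item Every $w$-coercive Schr\"odinger form with bounded potential, on any Gromov hyperbolic space of bounded geometry, has the identification property.
\item The same is true for smooth bounded potentials on hyperbolic planes of constant curvature.
\end{enumerate}
\end{theorem}

\begin{theorem}[Critical Exponent on Hyperbolic Space]\label{thm:hn}
Let $n\ge2$ and $s>\frac{n-1}2$. Consider the operators $-\Delta+V$ on $\Y^n$ with $V$ bounded and $V\le s(s-n+1)$.
\begin{enumerate}
\item All subcritical ones have the identification property if and only if $s<\frac32$.
\item Suppose $w(r)\ge ce^{-\beta r}$ for some $\beta<2$. Then all $w$-coercive ones have the identification property if and only if $\int_0^\infty w^{s-3/2}\d r=\infty$.
\item For $s>\frac32$, those with $\E\ge\epsilon$, $0<\epsilon\le1$, satisfy Corollary~\ref{cor:3g} with a constant $C(n,s,\|V\|_\infty)\,\epsilon^{-(s-3/2)}$. The exponent cannot be lowered.
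\end{enumerate}
\end{theorem}

The positive assertions follow from Section~\ref{sec:ident}. For the negative ones we need three examples. We use classical balayage and criticality theory on manifolds freely, see \cite{Her62,Pin95}.

\subsection{Potentials with a Prescribed Solution}
Let $\nu\ge0$ be a nonzero smooth function on $\Y^n$ such that $h=g_s\nu$ is finite and $U=\nu/h$ is bounded. Put $\L=\L_s-U$. Its potential is smooth, bounded and at most $k_s$. We have $\L h=0$, and hence
\begin{equation}\label{eq:gs}
\E(hF)=\int h^2|\nabla F|^2\d\mu\qquad\text{for Lipschitz $F$ with compact support.}
\end{equation}
Let $\varSigma\subset\delG\Y^n$ be the set of limit points of $\{\nu>0\}$.

\begin{lemma}[Solutions Dominated by $h$]\label{lem:dom}
Let $\L$ be subcritical, and let $v$ be harmonic with $|v|\le Ch$. Then $v=g_s(Uv)$. If moreover $v>0$, and $K(\cdot,y)$ has a limit $K_\zeta$ as $y\to\zeta$ for each $\zeta\in\varSigma$, then $v=\int_\varSigma K_\zeta\d\sigma(\zeta)$ for some finite measure $\sigma$.
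\end{lemma}
\begin{proof}
The function $v-g_s(Uv)$ is $\L_s$-harmonic, and its absolute value is bounded by a multiple of the potential $g_s\nu$. So it vanishes.

Let $v>0$, and let $S$ be the $\L$-reduit of $v$ on $O=\{\nu>0\}\setminus\overline{B_R(o)}$. For a suitable test function $\varphi\ge0$, the superharmonic function $S'=S+G\varphi$ dominates $v$ on $\{\nu>0\}$. Since $\L_sS'\ge US'$, we get $S'\ge g_s(US')\ge g_s(Uv)=v$ everywhere. Lemma~\ref{lem:pot}, applied to $v-S$, gives $v=S$.

Thus $v$ is the increasing limit of its reduits on $O\cap B_i(o)$. These have the form $\int K(\cdot,y)\d\sigma_i(y)$, where $\sigma_i$ is a measure on $\overline O$ of mass at most $v(o)$. Take weak limits in the Gromov compactification, first as $i\to\infty$ and then as $R\to\infty$.
\end{proof}

Fix a smooth radial bump function with values in $[0,1]$, supported in the open unit ball and equal to $1$ near the center. Given points $z_j$, we write $\varphi_j$ for the bump centered at $z_j$. Note that $g_s\varphi_j\asymp e^{-sd(\cdot,z_j)}$.

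\subsection{Two Channels}
In the first example, two long wells approach the same boundary point, and there is too little tunneling between them.

\begin{proposition}[Splitting of a Boundary Point]\label{prop:channel}
Let $s>\max\{\frac32,\frac{n-1}2\}$.
\begin{enumerate}
\item If $\int_0^\infty w^{s-3/2}\d r<\infty$, there is a smooth bounded $V\le k_s$ such that $-\Delta+V$ is $w$-coercive and $K(\cdot,y)$ has no limit at some point of $\delG\Y^n$.
\item For small $\epsilon>0$, there are uniformly bounded potentials $V\le k_s$ with $\E\ge\epsilon$ such that $G(x,y)\ge c\,\epsilon^{-(s-3/2)}G(x,a)G(a,y)$ for some $x,a,y$ as in Corollary~\ref{cor:3g}.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\alpha=\frac12\min\{1,\sqrt{\lambda_s}\}$. Let $\eta:[0,\infty)\to(0,\eta_0]$ be non-increasing, with $\log\eta$ being $\alpha$-Lipschitz. The number $\eta_0$ is small, and it depends only on $n$ and $s$, as do all constants until the last two steps.

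\emph{Construction.} Let $o=(0,1)$, and let $\mathbf e\in\R^{n-1}$ be a unit vector. Starting from $x_1=1$, define for $j\ge1$
\[
t_j=\log x_j,\quad\eta_j=\eta(t_j),\quad y_j=\eta_jx_j,\quad x_{j+1}=x_j+y_j,\quad z_{\pm j}=(\pm x_j\mathbf e,\,y_j).
\]
Then $t_{j+1}-t_j\asymp\eta_j$, so sums over $j$ can be compared with integrals against $\mathrm dt/\eta(t)$. By \eqref{eq:dist}, $d(z_j,z_{j+1})<2$, and for $i,j\ge1$
\[
e^{-d(z_i,z_j)}\asymp\begin{cases}(1+|i-j|)^{-2}&\text{if }|t_i-t_j|\le1,\\ \eta_i\eta_je^{-|t_i-t_j|}&\text{otherwise,}\end{cases}\qquad e^{-d(z_i,z_{-j})}\asymp\eta_i\eta_je^{-|t_i-t_j|}.
\]
In particular, the balls $D_j=B_3(z_j)$ have bounded overlap. Since $1+\alpha(s-1)<s$,
\begin{equation}\label{eq:far}
\sum_{j\ge1}x_j\eta_j^se^{-s|t_i-t_j|}\le C\int_0^\infty e^t\eta(t)^{s-1}e^{-s|t-t_i|}\d t\le Cx_i\eta_i^{s-1}.
\end{equation}
Put $\nu_\pm=\sum_{j\ge1}x_j\varphi_{\pm j}$ and $h_\pm=g_s\nu_\pm$, and let $\nu=\nu_++\nu_-$ and $h=h_++h_-$. These estimates give
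\begin{equation}\label{eq:h}
h\asymp x_i\quad\text{and}\quad h_\mp\le Cx_i\eta_i^{2s-1}\qquad\text{on }D_{\pm i}.
\end{equation}
So $U=\nu/h\le C$. We take $\L=\L_s-U$. Here $\varSigma$ is the single point $\xi=\infty$.

\emph{Hardy inequality.} Let $f=hF$ be a test function, let $F_j$ be the mean of $F$ on $D_j$, and put $\Delta_j=F_{j+1}-F_j$. By \eqref{eq:gs}, \eqref{eq:h} and the Poincar\'e inequality on the overlapping balls $D_j$,
\[
\sum_{j\ge1}x_j^2\Bigl(\Delta_j^2+\int_{D_j}|F-F_j|^2\d\mu\Bigr)\le C\E(f).
\]
We have $\sum_{i\ge j}x_i^{-1}\le C\int_{t_j}^\infty e^{-t}\eta(t)^{-1}\d t\le C/y_j$. So Cauchy--Schwarz gives $F_j^2\le Cy_j^{-1}\sum_{i\ge j}x_i\Delta_i^2$. This implies $x_j^2F_j^2\le C\eta_j^{-1}\E(f)$. Since $\sum_{j\le i}y_j\le2x_i$, it also implies $\sum_jy_j^2F_j^2\le C\E(f)$. The same holds on the other channel, and we obtain
\begin{equation}\label{eq:hardy}
\int_{D_{\pm j}}f^2\d\mu\le C\eta_j^{-1}\E(f),\qquad\sum_{j\ge1}\eta_j^2\int_{D_j\cup D_{-j}}f^2\d\mu\le C\E(f).
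\end{equation}
Let $\chi=\eta(d(o,\cdot))$. Then $\chi\le1$ and $|\nabla\chi|\le\alpha\chi$. Moreover $\chi\le C\eta_j$ on $D_{\pm j}$, because $d(o,z)\ge\log|z|$. Using $\L_s\ge\lambda_s$, \eqref{eq:gs} and \eqref{eq:hardy}, we find
\[
\lambda_s\int\chi^2f^2\d\mu\le\E(\chi f)+\int U\chi^2f^2\d\mu\le2\E(f)+2\alpha^2\int\chi^2f^2\d\mu+C\E(f).
\]
As $2\alpha^2\le\lambda_s/2$, this proves $\E\ge c\,\eta(d(o,\cdot))^2$. In particular, $\L$ is subcritical.

\emph{Green potentials.} For $f=G_\lambda\varphi_j$ we have $\E(f)\le(f,\varphi_j)\le C\|f\|_{L^2(D_j)}$. So $\|f\|_{L^2(D_j)}\le C/\eta_j$ by \eqref{eq:hardy}. Interior estimates give $f\le C/\eta_j$ on $B_1(z_j)$, uniformly in $\lambda\le1$. By \eqref{eq:h} and the maximum principle,
\begin{equation}\label{eq:Gphi}
G\varphi_{\pm j}\le\frac{C}{x_j\eta_j}\,h\qquad\text{on }\Y^n.
\end{equation}

\emph{Proof of (i).} Take $\eta(t)=c_0\sup_{r\le t}\sqrt{w(r)}\,e^{-\alpha(t-r)}$ with small $c_0>0$. This function is non-increasing, its logarithm is $\alpha$-Lipschitz, and $\eta^2\ge c_0^2w$. So $\L$ is $w$-coercive. Since
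\[
\eta(t)^{2s-3}\le Cc_0^{2s-3}\sum_{0\le l\le t}w(l)^{s-3/2}e^{-\alpha(2s-3)(t-l)},
\]
the integral $\int_0^\infty\eta^{2s-3}\d t$ is finite and tends to $0$ with $c_0$. Now
\[
Q:=\L(h_+-h_-)=\frac{2(\nu_+h_--\nu_-h_+)}h,\qquad\text{so}\qquad|Q|\le C\sum_{j\ge1}x_j\eta_j^{2s-1}(\varphi_j+\varphi_{-j}).
\]
By \eqref{eq:Gphi}, for small $c_0$,
\[
G|Q|\le Ch\sum_j\eta_j^{2s-2}\le Ch\int_0^\infty\eta^{2s-3}\d t\le\frac h4.
\]
Thus $u=h_+-h_--GQ$ is harmonic and $|u|\le\frac54h$. By \eqref{eq:h}, $u(z_1)>0>u(z_{-1})$. So $h$ and $2h+u$ are positive harmonic functions that are not proportional. If $K(\cdot,y)$ had a limit at $\xi$, both would be multiples of it by Lemma~\ref{lem:dom}.

\emph{Proof of (ii).} Take $\eta$ constant, so that $\E\ge\epsilon:=c\eta^2$. By Theorem~\ref{thm:wiener} and Lemma~\ref{lem:dom}, $h$ is a multiple of $K_\xi$. The point $a=(\mathbf e,1)$ lies on the vertical ray from $z_1$, and $d(z_1,a)=\log(1/\eta)$. We have $e^{-d(a,z_{\pm j})}\le C\eta e^{-t_j}$, so $h(a)\le C\eta^{s-1}$ by \eqref{eq:far}. Then \eqref{eq:Gphi} gives $G(z_1,a)\le CG\varphi_1(a)\le C\eta^{s-2}$. As $y\to\xi$ along the ray,
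\[
\frac{G(z_1,y)}{G(z_1,a)\,G(a,y)}\longrightarrow\frac{h(z_1)}{G(z_1,a)\,h(a)}\ge c\,\eta^{3-2s}.\qedhere
\]
\end{proof}

\subsection{Rings}
The borderline value $s=\frac32$ occurs only for $n\le3$. There we use closed wells and a logarithmic divergence.

\begin{proposition}[The Borderline Case]\label{prop:ring}
For $n\in\{2,3\}$ and $s=\frac32$, there is a smooth bounded $V\le k_s$ such that $-\Delta+V$ is subcritical and does not have the identification property.
\end{proposition}
\begin{proof}
Fix a totally geodesic plane $\varPi$ through $o$. Let $\varrho_\vartheta$ be the rotation of $\Y^n$ that turns $\varPi$ about $o$ by the angle $\vartheta$. Starting from $R_0=0$ and $c_1=1$, choose successively
\[
R_j\ge R_{j-1}+10\quad\text{with}\quad c_j^2R_j\ge4^j,\qquad\text{and then}\qquad c_{j+1}=2^je^{-2R_j}/c_j.
\]
Then $c_{j+1}\le c_j/2$. Let $z_j$ be the point at distance $R_j$ on a fixed ray from $o$ in $\varPi$, and put
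\[
\nu_j=c_je^{3R_j/2}\int_{-\pi}^\pi\varphi_j\circ\varrho_\vartheta\d\vartheta,\qquad A_j=\{\nu_j>0\},\qquad\nu=\sum_j\nu_j.
\]
For $i\le j$, $z\in B_1(z_i)$, $z'\in B_1(z_j)$ and $|\vartheta|\le\pi$, the hyperbolic law of cosines gives
\begin{equation}\label{eq:cos}
e^{d(z,\varrho_\vartheta z')}\asymp e^{R_j-R_i}(1+e^{2R_i}\vartheta^2).
\end{equation}
We have $g_s\nu_j(o)\asymp c_j$, so $h=g_s\nu$ is finite. On $A_j$ we have $\nu_j\le Cc_je^{R_j/2}\le Cg_s\nu_j$, so $U=\nu/h$ is bounded. We take $\L=\L_s-U$.

Let $J$ be the symmetric measure on $\Y^n\times\Y^n$ with density $g_s(z,z')\nu(z)\nu(z')$. By \eqref{eq:cos}, $J(A_i\times A_j)\asymp c_ic_je^{2R_i}=2^ic_j/c_{i+1}$ for $i<j$. Hence $J(A_j\times(\Y^n\setminus A_j))\le C2^j$.

\emph{Subcriticality.} For a test function $f=hF$ we have $(\L_sf,f)\ge2(Uf,f)-(Uf,g_s(Uf))$. Therefore
\[
\E(f)\ge(Uf,f)-(Uf,g_s(Uf))=\frac12\int(F(z)-F(z'))^2\d J.
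\]
Suppose that $f$ is rotation invariant, and let $F_j$ be the mean of $F$ with weight $\varphi_j$. Integrating out the angle with \eqref{eq:cos} and using Jensen's inequality, we get
\[
\E(f)\ge c\sum_j2^j(F_j-F_{j+1})^2\ge c'F_1^2=c''(f,\psi)^2,\qquad\text{where }\psi=\nu_1/h.
\]
By density, this applies to the invariant function $f=G_\lambda\psi$. It shows that $(G_\lambda\psi,\psi)$ is bounded as $\lambda\downarrow0$. So $\L$ is subcritical.

\emph{Failure of the identification.} Suppose that $\L$ has the identification property. By Lemma~\ref{lem:dom}, the Martin measure $\sigma$ of $h$ lives on the circle $\varSigma=\delG\varPi$. It is rotation invariant by uniqueness. Identify $\varSigma$ with the unit circle in $\mathbb C$, and put $v=\int_\varSigma\zeta K_\zeta\d\sigma(\zeta)$. Again by uniqueness, $v\ne0$. The function $F=v/h$ satisfies $|F|\le1$ and $F\circ\varrho_\vartheta=e^{\mathrm i\vartheta}F$.

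Since $v=g_s(\nu F)$ and $h=g_s\nu$, we have $\int g_s(z,z')(F(z)-F(z'))\nu(z')\d\mu(z')=0$. Multiply by $\overline{F(z)}\nu(z)$ and integrate over $A_j$:
\[
\frac12\int_{A_j\times A_j}|F(z)-F(z')|^2\d J\le2J(A_j\times(\Y^n\setminus A_j))\le C2^j.
\]
To bound the left side from below, we pair the angles $\pm\vartheta$ and use
\[
|F(z)-e^{\mathrm i\vartheta}F(z')|^2+|F(z)-e^{-\mathrm i\vartheta}F(z')|^2\ge2|F(z')|^2\sin^2\vartheta.
\]
By \eqref{eq:cos}, the left side is then at least
\[
c\,c_j^2\int_{e^{-R_j}}^1\frac{\sin^2\vartheta}{\vartheta^3}\d\vartheta\int\varphi_j|F|^2\d\mu\ge c'4^j\int\varphi_j|F|^2\d\mu.
\]
So $\int\varphi_j|F|^2\d\mu\to0$. Interior gradient estimates show that $F$ is Lipschitz, and $|F|$ is rotation invariant. Hence $\sup_{A_j}|F|\to0$. For every $\tau>0$ there is thus an $i$ with
\[
|v|\le g_s(\nu|F|)\le\tau h+G(\nu_1+\dots+\nu_i).
\]
Apply Lemma~\ref{lem:pot} to $\pm\operatorname{Re}v-\tau h$ and $\pm\operatorname{Im}v-\tau h$, and let $\tau\to0$. We get $v=0$, a contradiction.
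\end{proof}

\subsection{Radial Wells}
The last example accounts for the first condition in \eqref{eq:main}. It uses separation of variables as in Murata's work on radial potentials \cite{Mur86}. We also need Muckenhoupt's criterion \cite{Muc72}: the inequality $\int_0^\infty WF^2\d r\le C\int_0^\infty MF'^2\d r$ holds for all $F$ vanishing near infinity if $\sup_r\bigl(\int_0^rW\bigr)\bigl(\int_r^\infty M^{-1}\bigr)<\infty$.

\begin{proposition}[Collapse of the Boundary]\label{prop:radial}
If $w(r_i)\le e^{-4r_i}$ along a sequence $r_i\to\infty$, there is a smooth bounded $V$ on $\Y^2$ such that $-\Delta+V$ is $w$-coercive and its Martin boundary is a single point.
\end{proposition}
\begin{proof}
We may assume $r_1\ge2$ and $r_{i+1}\ge4r_i$. Let $\varPhi$ be continuous with $\varPhi(0)=0$, with slope $-4$ on the intervals $[2r_i,3r_i]$ and slope $4$ elsewhere. Then $\varPhi(3r_i)=\varPhi(r_i)$. By smoothing $\varPhi$, choose a smooth radial function $h>0$ such that $V=\Delta h/h$ is bounded and $M:=h^2\sinh r\asymp e^\varPhi$ for $r\ge1$.

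Let $\varPhi_*$ equal $\varPhi(r_i)$ on $[r_i,3r_i]$ and equal $\varPhi$ elsewhere. We have
\[
\int_{r_i}^{3r_i}we^\varPhi\d r\le e^{\varPhi(r_i)}\qquad\text{and}\qquad\int_{r_i}^{3r_i}e^{-\varPhi}\d r\le e^{-\varPhi(r_i)}.
\]
Summing geometric series gives $\int_0^rwM\le Ce^{\varPhi_*(r)}$ and $\int_r^\infty M^{-1}\le Ce^{-\varPhi_*(r)}$ for $r\ge1$. Near $r=0$, the product of the two integrals is bounded as well. Muckenhoupt's criterion along rays, together with $\E(hF)=\int h^2|\nabla F|^2\d\mu$, shows that $\E$ is $w$-coercive.

Let $u>0$ be harmonic. The angular Fourier coefficients $F_l(r)$ of $u/h$ are regular at $0$ and satisfy $(MF_l')'=l^2MF_l/\sinh^2r$. So $F_0$ is constant, and $|F_l|\le F_0$. For $l\ne0$, the regular solutions are the multiples of a positive increasing solution $F$, and
\[
\lim_{r\to\infty}F(r)\ge F(1)\int_1^\infty\frac{M(t)}{\sinh^2t}\int_t^\infty\frac{\mathrm dr}{M(r)}\d t.
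\]
The region $2r_i-1\le t\le2r_i$, $3r_i\le r\le3r_i+1$ contributes at least $ce^{-4r_i}e^{\varPhi(2r_i)-\varPhi(3r_i)}=c$ to the double integral. So $F$ is unbounded, and $F_l=0$ for $l\ne0$. Hence $u$ is a multiple of $h$.
\end{proof}

\subsection{Proofs of the Main Results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $w$-coercive form is subcritical. So (i) implies (ii) by Proposition~\ref{prop:adm} and Corollary~\ref{cor:rad}. Clearly (ii) implies (iii).

Suppose that (i) fails. If $\int_0^\infty w^p\d r<\infty$ for some $p>0$, then Proposition~\ref{prop:channel} with $n=2$ and $s=p+\frac32$ contradicts (iii). Otherwise, $w(r_i)\le e^{-4\kappa r_i}$ for some $\kappa>0$ and some sequence $r_i\to\infty$. Apply Proposition~\ref{prop:radial} to the weight $w(\cdot/\kappa)$ and rescale. This gives a counterexample on the plane of curvature $-\kappa^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hn}]
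By Proposition~\ref{prop:hn}, the pair $(1,s-\frac32)$ is admissible. Hence Corollary~\ref{cor:rad} gives the sufficiency in (i) and (ii), and Corollary~\ref{cor:3g} gives the upper bound in (iii).

The integral in (ii) can only be finite for $s>\frac32$, and then Proposition~\ref{prop:channel}(i) provides a counterexample. Applied to $w(r)=e^{-r}$, it also proves the necessity in (i) for $s>\frac32$. The case $s=\frac32$ is Proposition~\ref{prop:ring}. The optimality in (iii) is Proposition~\ref{prop:channel}(ii).
\end{proof}

\end{document}
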